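\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Powers of sequences and recurrence without nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

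\begin{abstract}
Frantzikinakis, Lesigne and Wierdl proved that the exponents $k$ for which the
$k$-th powers of a set of integers form a set of $\ell$-recurrence can be
prescribed arbitrarily. We give a short proof of this theorem that uses no
nilmanifolds. Averaging over dilations takes the place of equidistribution
theory, and the choice of a largest exponent removes the need for an optimal
characteristic factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Motivation and earlier work}

For $R\subset\N$ and $k\in\N$, put $R^k=\{r^k\colon r\in R\}$. How much does an
additive property of one of these sets say about the others? Weyl's theorem
(\cite{We}) on the joint distribution of $n\beta,n^2\beta,\ldots$ modulo $1$
suggests that it says very little. For the property of being an additive basis,
this was confirmed by Deshouillers, Erd\H os and S\'ark\"ozy (\cite{DES}), and
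in complete generality by Deshouillers and Fouvry (\cite{DF}).

The property that concerns us comes from Szemer\'edi's theorem. Call
$R\subset \N$ \emph{$\ell$-intersective} if each subset of $\Z$ of positive
upper density contains a progression $m,m+r,\ldots,m+\ell r$ with $r\in R$.
Bergelson and Leibman (\cite{BL}) showed that $\N^k$ has this property for all
$k$ and $\ell$. Bergelson and H\aa land (\cite{BH}) found a set $R$ for which
$R^2$ is $1$-intersective while $R$ is not. The general result is the main
theorem of Frantzikinakis, Lesigne and Wierdl (\cite[Theorem~B]{FLW}; the case
$\ell=1$ is their Theorem~A).

\begin{theoremA}
For every $\ell\in\N$ and every $G\subset\N$ there is an infinite set
$R\subset\N$ with
$$
\{k\in\N\colon R^k \text{ is $\ell$-intersective}\}=G.
$$
\end{theoremA}

The proof in \cite{FLW}, the only earlier one we know, evaluates a weighted
multiple ergodic average. It relies on the optimal characteristic factor for
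the pattern $(n^k,2n^k,\ldots,\ell n^k)$ (\cite{F}), the Host--Kra description
of this factor by nilsystems (\cite{HK}), Leibman's theory of polynomial orbits
on nilmanifolds (\cite{L2}), and a reduction to affine maps of tori
(\cite{FK}). Griesmer's later example of a $2$-intersective set whose squares
are not $1$-intersective (\cite{Gr}) also passes through nilsystems.

We prove Theorem~A with none of these four tools. Besides Weyl's estimate and
the Bergelson--Leibman theorem (the case needed is equivalent to Theorem~A for
$G=\N$), we quote two results. One is the van der Corput bound of a polynomial
average by \emph{some} Host--Kra seminorm. The other is the preliminary step of
Host--Kra theory, which says that each of their factors is an abelian extension
of the one before. Both also underlie the original proof.

\section{Main result}

\subsection{The ergodic formulation}
We fix $\ell\in\N$ once and for all. A \emph{system} $(X,\mu,T)$ is an
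invertible measure preserving transformation of a Lebesgue probability space.
For measurable $A\subset X$ we write
$$
C_A(m)=\mu(A\cap T^{-m}A\cap\cdots\cap T^{-\ell m}A).
$$

\begin{definition}
A set $R\subset\N$ is \emph{good} (or a \emph{set of $\ell$-recurrence}) if, in
every system, each $A$ with $\mu(A)>0$ satisfies $C_A(r)>0$ for some $r\in R$.
Otherwise $R$ is \emph{bad}.
\end{definition}

Good sets are $\ell$-intersective, by Furstenberg's correspondence principle
(\cite{Fu}). Conversely, suppose that $\mu(A)>0$ and that $C_A$ vanishes on $R$.
By the ergodic theorem there is a point $x$ for which $\{m\colon T^mx\in A\}$
has positive density and contains no progression $m,\ldots,m+\ell r$ with
$r\in R$. So Theorem~A is equivalent to the following.

\begin{theoremAp}
For every $G\subset\N$ there is an infinite set $R\subset\N$ such that $R^k$ is
good when $k\in G$ and bad when $k\notin G$.
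\end{theoremAp}

\subsection{The two ideas of the proof}
The first idea shows that $C_A(n^K)$ is orthogonal to $e(\beta n^d)$, for
irrational $\beta$, unless $d\in\{K,2K,\ldots,sK\}$, where $s$ depends only on
$K$ and $\ell$. Replace $n$ by $tn$. As a function of $t$, the top layer of the
Host--Kra tower contributes the exponential of a polynomial in $t^K$. This
cannot cancel a term in $t^d$, so we can remove the layer and use induction.

We have no useful control over $s$, and the second idea makes this harmless.
Given $g$, the orthogonality produces sets with only finitely many good
exponents, all of them multiples of $g$. Take the \emph{largest} good exponent
$K$. The larger exponents are then bad for free, and the smaller ones can be
made bad because they are not multiples of $K$. Raising the set to the power
$K/g$ moves its only good exponent to $g$.

Several ingredients are borrowed. From \cite{FLW} we take the sets defined by
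keeping $\beta n^d$ away from $0$, and the gluing of finite pieces of such
sets. Proposition~\ref{P:orth} is a relative of \cite[Proposition~5.2]{FLW}
and could be obtained by the methods of that paper; what is new is its proof.
Dilation invariance was exploited in \cite{F0} and \cite{BM}, and averaging
over dilates before applying the Cauchy--Schwarz inequality recalls the method
of Daboussi and K\'atai (\cite{Ka}). The first half of Lemma~\ref{L:add} is
Varnavides' argument (\cite{V}). Identity \eqref{E:cube} is the self-correction
identity of polynomial testing (\cite{AKKLR}), known as the tricube in
\cite{CS}.

\bigskip
\noindent{\bf Notation:} We write $e(x)=e^{2\pi ix}$, $\T=\R/\Z$,
$[N]=\{1,\ldots,N\}$ and $Tf=f\circ T$. The distance from $x$ to $\Z$ is
$\norm{x}$, and \emph{unimodular} means of modulus $1$. We fix an irrational
number $\beta$ and set
$$
\Omega=\{m\in\N\colon \norm{m\beta}>1/4\}.
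$$

\section{Background}

\subsection{Good and bad sets}
\begin{theorem}[{\bf Bergelson \& Leibman~\cite{BL}}]\label{T:BL}
The set $\N^K$ is good for every $K\in\N$.
\end{theorem}

The next facts are standard; for $(iii)$ compare \cite{BHMP} and the appendix
of \cite{FLW}.

\begin{lemma}\label{L:basic}
$(i)$ Finite sets, the set of odd numbers, and $\Omega$ are bad.

$(ii)$ Subsets and finite unions of bad sets are bad.

$(iii)$ If $R$ is good and $0<\varepsilon\le1$, there are a finite set
$F\subset R$ and $\gamma>0$ such that $\sum_{r\in F}C_A(r)\geq\gamma$ for every
system and every $A$ with $\mu(A)\geq\varepsilon$.
\end{lemma}
\begin{proof}
For $(i)$, use a single point in a finite cyclic rotation, or an arc of length
$1/4$ in the rotation by $\beta$. For unions in $(ii)$, take products of the
systems and of the sets $A$. For $(iii)$, the coding
$x\mapsto({\bf 1}_A(T^jx))_{j\in\Z}$ lets us assume that $T$ is the shift on
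$\{0,1\}^\Z$ and $A=\{x\colon x_0=1\}$. The invariant probability measures with
$\mu(A)\geq\varepsilon$ form a compact space. On it the functions
$\mu\mapsto C_A(r)$, $r\in R$, are continuous and nonnegative, and have no
common zero. So some finite sum of them has a positive minimum.
\end{proof}

By the ergodic decomposition, it suffices to test goodness on ergodic systems.

\subsection{Weyl sums and a dilation invariant mean}
For $1\le d\le D$, let $\cQ_{d,D}$ be the space of real polynomials $q(t)$ of
degree at most $D$ in which the coefficient of $t^d$ is zero.

\begin{theorem}[{\bf Weyl}]\label{T:Weyl}
If $\theta$ is irrational, then
$$
\lim_{N\to\infty}\ \sup_{q\in\cQ_{d,D}}
\Big|\frac1N\sum_{t=1}^Ne\big(\theta t^d+q(t)\big)\Big|=0.
$$
\end{theorem}
The uniformity in $q$ comes from the usual quantitative form of Weyl's theorem
(see \cite[Proposition~4.3]{GT}): if the average has modulus at least $\delta$,
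then $\norm{j\theta}\le c/N$ for some positive integer $j\le c=c(\delta,D)$.

\begin{lemma}\label{L:mean}
There is a positive linear functional $a\mapsto\M_n\,a(n)$ on $\ell^\infty(\N)$,
with $\M_n\,1=1$, such that:

$(i)$ $\M_n\,a(tn)=\M_n\,a(n)$ for all $t\in\N$;

$(ii)$ $\M_n\,a(n)=0$ if $\frac1N\sum_{n\le N}a(tn)\to0$ for every $t\in\N$.
\end{lemma}
\begin{proof}
The normalized positive functionals that satisfy $(ii)$ form a weak-$*$ compact
convex set. It is nonempty, as it contains every cluster point of the Ces\`aro
averages. The dilations act on it by commuting continuous affine maps, so they
have a common fixed point by the Markov--Kakutani theorem.
\end{proof}

We fix such an $\M$. By $(ii)$, it vanishes on bounded sequences with
$\frac1N\sum_{n\le N}|a(n)|\to0$. It also vanishes on $e(P(n))$ when the real
polynomial $P$ has an irrational coefficient in some positive degree. Hence,
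for finite $I\subset\N$ and continuous $h\colon\T^I\to\R$,
\begin{equation}\label{E:equi}
\M_n\,h\big((n^d\beta)_{d\in I}\big)=\int_{\T^I}h.
\end{equation}

\subsection{Cubes and characteristic factors}\label{SS:cubes}
Let $(X,\mu,T)$ be ergodic. We recall some definitions from
\cite[Sections~3 and~4]{HK}. An \emph{$s$-cube} is a family
$\bx=(x_\omega)_{\omega\subset[s]}$ of points of $X$, and $T^{[s]}$ applies $T$
to all of its coordinates. An $(s+1)$-cube is a pair of $s$-cubes. One sets
$\mu^{[0]}=\mu$, and $\mu^{[s+1]}$ is the relatively independent self-joining
of $\mu^{[s]}$ over the $T^{[s]}$-invariant sets. All marginals of $\mu^{[s]}$
equal $\mu$. This measure is invariant under $T^{[s]}$ and, for each $i\in[s]$,
under the \emph{face map} that applies $T$ only to the $x_\omega$ with
$i\notin\omega$.

For bounded $f$, let $f^{[s]}(\bx)$ be the product of the numbers
$f(x_\omega)$, those with $|\omega|$ odd being conjugated. The Host--Kra
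seminorms are given by $\nnorm{f}_s^{2^s}=\int f^{[s]}\,d\mu^{[s]}$. There are
invariant $\sigma$-algebras $\cZ_0\subset\cZ_1\subset\cdots$, with $\cZ_0$
trivial, such that $\E(f|\cZ_s)=0$ exactly when $\nnorm{f}_{s+1}=0$.

\begin{theorem}[{\bf Leibman~\cite{L1}}]\label{T:PET}
For each $K\in\N$ there is $s=s(K)\in\N$, depending only on $K$ and $\ell$,
with the following property. If $f_1,\ldots,f_\ell$ are bounded functions on an
ergodic system and $\nnorm{f_j}_s=0$ for some $j$, then
$\frac1N\sum_{n\le N}\prod_{j=1}^\ell T^{jn^K}f_j\to0$ in $L^2$.
\end{theorem}

This is proved by repeated use of van der Corput's inequality, and any value of
$s(K)$ will do for us. The usual passage to the Cartesian square gives:

\begin{corollary}\label{C:PET}
Let the system be ergodic, $s=s(K)$ and $f=\E({\bf 1}_A|\cZ_s)$. Then
$$
\M_n\Big|C_A(n^K)-\int\prod_{j=0}^\ell T^{jn^K}f\,d\mu\Big|=0.
$$
\end{corollary}
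\begin{proof}
Let $f_0,\ldots,f_\ell$ be real and bounded, with $\E(f_j|\cZ_s)=0$ for some
$j\geq1$. The average of $\nnorm{f_j\otimes f_j}_s^{2^s}$ over the ergodic
components of $\mu\times\mu$ is $\nnorm{f_j}_{s+1}^{2^{s+1}}=0$
(\cite[Lemma~3.1]{HK}). Applying Theorem~\ref{T:PET} on each component and
integrating, we get
$$
\frac1N\sum_{n\le N}\Big(\int\prod_{i=0}^\ell T^{in^K}f_i\,d\mu\Big)^2\to0.
$$
So in $C_A(n^K)=\int\prod_{j=0}^\ell T^{jn^K}{\bf 1}_A\,d\mu$ we may replace
${\bf 1}_A$ by $f$ for $j=1,\ldots,\ell$ in turn. Their product being now
$\cZ_s$-measurable, the same replacement for $j=0$ does not change the integral.
\end{proof}

\begin{theorem}[{\bf Host \& Kra~\cite[Propositions~6.3 and~6.4]{HK}}]\label{T:HK}
Let the system be ergodic, $s\geq1$, and let $Y$ be the factor defined by
$\cZ_{s-1}$. The factor defined by $\cZ_s$ is a skew product
$(y,v)\mapsto(Ty,v+\rho(y))$ on $Y\times V$, where $V$ is a compact metrizable
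abelian group with its Haar measure. Moreover, there is a measurable $V$-valued
function $\Phi$ such that, for almost every $s$-cube $\by$ of $Y$,
$$
\sum_{\omega\subset[s]}(-1)^{|\omega|}\rho(y_\omega)=\Phi(T^{[s]}\by)-\Phi(\by).
$$
\end{theorem}

Call a $\cZ_s$-measurable function $f$ \emph{$s$-vertical} if it is unimodular
and $f^{[s+1]}$ agrees $\mu^{[s+1]}$-almost everywhere with a function that is
measurable for the product of $2^{s+1}$ copies of $\cZ_{s-1}$.

\begin{corollary}\label{C:HK}
The $s$-vertical functions span a dense subspace of $L^2(\cZ_s)$.
\end{corollary}
\begin{proof}
The functions $f(y,v)=h(y)\xi(v)$, with $h$ unimodular and $\xi$ a character of
$V$, span a dense subspace. For such an $f$,
$$
f^{[s]}=h^{[s]}(\by)\,\xi(\Phi(\by))\cdot
\xi\Big(\sum_\omega(-1)^{|\omega|}v_\omega-\Phi(\by)\Big).
$$
The last factor is $T^{[s]}$-invariant. It therefore has the same value on the
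two halves of $\mu^{[s+1]}$-almost every cube, and cancels in $f^{[s+1]}$.
\end{proof}

\section{Prescribing the good powers}

\subsection{The construction, assuming an orthogonality property}
The following result is proved in Section~\ref{SS:orth}.

\begin{proposition}\label{P:orth}
Let $K\in\N$, and let $P$ be a real polynomial with an irrational coefficient
in some degree $d\notin\{0,K,2K,\ldots,s(K)K\}$. Then, for every ergodic system
and every measurable set $A$,
$$
\M_n\,e(P(n))\,C_A(n^K)=0.
$$
\end{proposition}

For a finite set $I\subset\N$, define
$$
S_I=\{n\in\N\colon n^d\in\Omega\text{ for all }d\in I\}.
$$
Thus $S_\emptyset=\N$, and $S_I^d$ is bad for $d\in I$. We first show that
suitable exponents can be added to $I$ without spoiling a good exponent.

\begin{lemma}\label{L:add}
Let $I,J\subset\N$ be finite, with $J$ disjoint from $\{K,2K,\ldots,s(K)K\}$.
If $S_I^K$ is good, then so is $S_{I\cup J}^K$.
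\end{lemma}
\begin{proof}
We may assume that $I\cap J=\emptyset$. Put $w(x)=\max(0,-\cos2\pi x)$ and
$w_I(n)=\prod_{d\in I}w(n^d\beta)$. Then $0\le w_I\le1$, and $w_I$ is positive
exactly on $S_I$. Take an ergodic system and a set $A$ with $\mu(A)>0$.

Lemma~\ref{L:basic}$(iii)$ gives a finite set $F\subset S_I$ and $\gamma>0$
such that $\sum_{t\in F}C_A(t^Kn^K)\geq\gamma$ for all $n\in\N$; here the lemma
is applied to the systems $(X,\mu,T^{n^K})$. By dilation invariance,
$$
|F|\cdot\M_n\,w_I(n)C_A(n^K)=\M_n\sum_{t\in F}w_I(tn)C_A(t^Kn^K)
\geq\gamma\,\M_n\prod_{t\in F}w_I(tn).
$$
The last product is a nonnegative continuous function of $(n^d\beta)_{d\in I}$,
and it is positive when $n=1$. By \eqref{E:equi} its mean is positive. Hence
$\M_n\,w_I(n)C_A(n^K)>0$.

Now approximate $w$ uniformly by trigonometric polynomials and expand
$w_{I\cup J}$. By Proposition~\ref{P:orth}, the terms with a nonzero frequency
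at some $d\in J$ are orthogonal to $C_A(n^K)$. It follows that
$$
\M_n\,w_{I\cup J}(n)C_A(n^K)=\Big(\int_\T w\Big)^{|J|}\,\M_n\,w_I(n)C_A(n^K)>0.
$$
So $C_A(n^K)>0$ for some $n\in S_{I\cup J}$.
\end{proof}

\begin{lemma}\label{L:one}
For every $g\in\N$ there is a set $R_g\subset\N$ such that $R_g^g$ is good,
$R_g^k\subset\Omega$ for $k<g$, and $R_g^k$ is bad for $k>g$.
\end{lemma}
\begin{proof}
Let $E=\{g,2g,\ldots,s(g)g\}$ and $I_M=[M]\setminus E$. Call $K\in\N$
\emph{admissible} if $S_{I_M}^K$ is good for every $M\in\N$. The exponent $g$
is admissible, by Theorem~\ref{T:BL} and Lemma~\ref{L:add} with $I=\emptyset$.
No $K\notin E$ is admissible, since then $K\in I_K$. So there is a largest
admissible exponent $K$, and $K=ag$ for some $a\in\N$.

Let $J=\{1,\ldots,K-1\}$. By Lemma~\ref{L:add}, each set $S_{I_M\cup J}^K$ is
good. Choose a finite set $F_M\subset S_{I_M\cup J}$ such that $F_M^K$
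satisfies the conclusion of Lemma~\ref{L:basic}$(iii)$ for $\varepsilon=1/M$,
and put $S=\bigcup_MF_M$. Then $S^K$ is good. For $d<K$ we have
$S^d\subset\Omega$, because $S\subset S_J$. An exponent $d>K$ is not
admissible, so $S_{I_M}^d$ is bad for some $M$. Since $S$ is contained in the
union of $S_{I_M}$ and the finite set $F_1\cup\cdots\cup F_{M-1}$, the set
$S^d$ is bad too. Now take $R_g=S^a$, so that $R_g^k=S^{ak}$.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Let $O$ be the set of odd positive integers, included only to make $R$ infinite
when $G$ is empty, and put $R=O\cup\bigcup_{g\in G}R_g$. If $k\in G$, then
$R^k$ contains the good set $R_k^k$. If $k\notin G$, then
$$
R^k\subset O\cup\Omega\cup\bigcup_{g\in G,\ g<k}R_g^k,
$$
which is a finite union of bad sets.
\end{proof}

\subsection{Proof of the orthogonality property}\label{SS:orth}
We start with the estimate that drives the induction. It says that a fixed
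sequence can correlate with $e(\theta t^d+q(t))$ for only a few $\theta$, even
when $q$ is allowed to depend on $\theta$.

\begin{lemma}\label{L:few}
Fix $1\le d\le D$. For $\theta\in\T$ and $z=(z_1,\ldots,z_N)$ with unimodular
entries, let
$$
W_N(\theta,z)=\sup_{q\in\cQ_{d,D}}
\Big|\frac1N\sum_{t=1}^Nz_t\,e\big(\theta t^d+q(t)\big)\Big|.
$$
Then $W_N$ is continuous, and $\sup_z\int_\T W_N(\theta,z)\,d\theta\to0$ as
$N\to\infty$.
\end{lemma}
\begin{proof}
The averages are equicontinuous in $(\theta,z)$ as $q$ varies, so $W_N$ is
continuous. Fix $z$ and $\varepsilon>0$. Since the constant term of $q$ is
free, there is a step function $\theta\mapsto q_\theta\in\cQ_{d,D}$ for which
the average has real part at least $W_N(\theta,z)-\varepsilon$. Integrate in
$\theta$, apply the Cauchy--Schwarz inequality in $t$, and expand the square:
\begin{align*}
\int W_N(\theta,z)\,d\theta-\varepsilon
&\le\Big(\frac1N\sum_{t=1}^N
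\Big|\int e\big(\theta t^d+q_\theta(t)\big)\,d\theta\Big|^2\Big)^{1/2}\\
&\le\Big(\iint W_N(\theta-\theta',{\bf 1})\,d\theta\,d\theta'\Big)^{1/2},
\end{align*}
where ${\bf 1}=(1,\ldots,1)$. The right side depends on neither $z$ nor
$\varepsilon$. It tends to $0$ by Theorem~\ref{T:Weyl} and bounded convergence.
\end{proof}

Fix an ergodic system $(X,\mu,T)$. The induction requires a wider class of
sequences than $C_A$. Below, random variables may live on any probability
space, and $\E$ denotes expectation.

\begin{definition}
An \emph{$s$-monomial} is a random sequence
\begin{equation}\label{E:mono}
\psi(m)=\prod_{i=1}^rf_i(T^{c_im}x_i),\qquad m\in\Z,
\end{equation}
where $c_i\in\Z$, $f_i\in L^\infty(\cZ_s)$, and $x_1,\ldots,x_r$ are random
points of $X$, each of law $\mu$, with an arbitrary joint law. A uniformly
bounded random sequence has \emph{order $s$} if it is a limit of linear
combinations of $s$-monomials in the norm $\sup_m\E|\psi(m)|$.
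\end{definition}

Sequences of order $s$ are closed under conjugation and under products
(approximate one factor at a time). The next lemma shows that, along the
multiples of $m$, the top layer contributes only a polynomial phase.

\begin{lemma}\label{L:poly}
Let $s\geq1$, and let $\psi$ be as in \eqref{E:mono} with every $f_i$
$s$-vertical. On an extension of the probability space there are unimodular
random sequences $\phi_0,\phi_1,\ldots$ of order $s-1$ with the following
property. Almost surely, for each $m\in\Z$ there is a real polynomial $Q_m$ of
degree at most $s$ such that
$$
\psi(um)=\phi_u(m)\,e(Q_m(u))\qquad\text{for all integers }u\geq0.
$$
\end{lemma}
\begin{proof}
Consider the multiplicative differences of order $s+1$,
$$
\delta_u(m)=\prod_{\sigma\subset[s+1]}\psi\big((u+|\sigma|)m\big)^{(-1)^{|\sigma|}}.
$$
We claim that each $\delta_u$ has order $s-1$. It suffices to treat a single
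factor $\psi(m)=f(T^{cm}x)$. By disintegrating $\mu^{[s+1]}$, extend the
probability space so that it carries a random cube $(x_\omega)$ of law
$\mu^{[s+1]}$ with $x_\emptyset=x$. For $\sigma\subset[s+1]$ put
$$
\bx_\sigma(m)=\big(T^{(u+|\sigma\setminus\omega|)cm}x_\omega\big)_{\omega\subset[s+1]}.
$$
This cube is obtained from $(x_\omega)$ by powers of $T^{[s+1]}$ and of the
face maps, so it also has law $\mu^{[s+1]}$. Furthermore,
\begin{equation}\label{E:cube}
\delta_u(m)=\prod_{\sigma\subset[s+1]}f^{[s+1]}\big(\bx_\sigma(m)\big)^{(-1)^{|\sigma|}}.
\end{equation}
Indeed, on the right side the terms with $\omega=\emptyset$ give $\delta_u(m)$.
If $\omega$ contains some $i$, then adding $i$ to $\sigma$ or removing it
changes the sign of the exponent but not $\sigma\setminus\omega$, so the terms
with this $\omega$ cancel in pairs.

As $f$ is $s$-vertical, $f^{[s+1]}$ is a limit in $L^1(\mu^{[s+1]})$ of finite
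sums of functions $\prod_\omega h_\omega(x_\omega)$ with
$h_\omega\in L^\infty(\cZ_{s-1})$. Evaluated at $\bx_\sigma(m)$, these
functions are $(s-1)$-monomials. The error does not depend on $m$, since the
law of $\bx_\sigma(m)$ does not. So each factor in \eqref{E:cube} has order
$s-1$, and the claim follows.

Now set $\phi_0=\cdots=\phi_s=1$, and define $\phi_{u+s+1}$ recursively by
$$
\prod_{\sigma\subset[s+1]}\phi_{u+|\sigma|}^{(-1)^{|\sigma|}}=\delta_u,\qquad u\geq0.
$$
Each $\phi_u$ is a finite product of integer powers of
$\delta_0,\delta_1,\ldots$, so it is unimodular and of order $s-1$. The
sequence $u\mapsto\psi(um)/\phi_u(m)$ has trivial differences of order $s+1$.
By Newton's formula it equals $e\big(\sum_{j=0}^sa_j\binom uj\big)$ for some
real numbers $a_j$.
\end{proof}

\begin{lemma}\label{L:ind}
Let $s\geq0$ and $K\in\N$. Suppose that the real polynomial $P$ has an
irrational coefficient $\alpha$ in some degree $d\notin\{0,K,\ldots,sK\}$. Then
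every random sequence $\psi$ of order $s$ satisfies
$$
\M_n\,e(P(n))\,\E\psi(n^K)=0.
$$
\end{lemma}
\begin{proof}
We use induction on $s$. The $0$-monomials are constant, so the case $s=0$
follows from $\M_n\,e(P(n))=0$.

Let $s\geq1$. By linearity, approximation and Corollary~\ref{C:HK}, we may
assume that $\psi$ is as in Lemma~\ref{L:poly}. Put $D=\max(\deg P,sK)$, fix
$N\in\N$, and let $z(n)=(\phi_{t^K}(n^K))_{t\in[N]}$. Then
$$
e(P(tn))\,\psi(t^Kn^K)=z_t(n)\,e\big(P(tn)+Q_{n^K}(t^K)\big).
$$
The polynomial $t\mapsto Q_{n^K}(t^K)$ has no term of degree $d$. So the phase
on the right has the form $\alpha n^dt^d+q(t)$ with $q\in\cQ_{d,D}$. Dilation
invariance now gives
\begin{equation}\label{E:bound}
\begin{split}
\big|\M_n\,e(P(n))\,\E\psi(n^K)\big|
&=\Big|\M_n\,\E\,\frac1N\sum_{t=1}^Ne(P(tn))\,\psi(t^Kn^K)\Big|\\
&\le\M_n\,\E\,W_N\big(\alpha n^d,z(n)\big).
\end{split}
\end{equation}

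We claim that every continuous function $H(\theta,z)$ satisfies
$$
\M_n\,\E\,H\big(\alpha n^d,z(n)\big)=\M_n\,\E\int_\T H\big(\theta,z(n)\big)\,d\theta.
$$
By the Stone--Weierstrass theorem it is enough to take
$H(\theta,z)=e(j\theta)\prod_tz_t^{j_t}$ with integers $j,j_t$. For $j=0$ there
is nothing to prove. For $j\neq0$ the right side is zero. So is the left side,
by the inductive hypothesis for the polynomial $j\alpha n^d$ and the sequence
$\prod_t\phi_{t^K}^{j_t}$, which has order $s-1$.

Taking $H=W_N$, we see that \eqref{E:bound} is at most
$\sup_z\int W_N(\theta,z)\,d\theta$. Let $N\to\infty$ and apply
Lemma~\ref{L:few}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:orth}]
Let $s=s(K)$ and $f=\E({\bf 1}_A|\cZ_s)$, and let $x$ be a random point of law
$\mu$. By Corollary~\ref{C:PET} we may replace $C_A(n^K)$ by $\E\psi(n^K)$,
where $\psi(m)=\prod_{j=0}^\ell f(T^{jm}x)$. This is an $s$-monomial, so
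Lemma~\ref{L:ind} applies.
\end{proof}

\subsection{Related remarks}
The proof above is less explicit than the original one. It does not identify
the largest admissible exponent, nor the systems in which $R_g^k$ fails to
recur for $k>g$. The argument of \cite{FLW} gives, when $\N\setminus G$ is
finite, a concrete set $R$ together with a limit formula for the averages along
it. Neither is needed for Theorem~A. We have not considered the separate result
\cite[Theorem~C]{FLW} on the patterns $(n^{a_1},\ldots,n^{a_\ell})$.

\end{document}
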